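\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}

\title[Wave equation with anisotropic damping and potential]
{Critical exponent and doubly exponential lifespan for Strauss type wave
equations with anisotropic damping and potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
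We consider the semilinear wave equation with an inverse-square potential and the scale-critical damping $A(x/|x|)|x|^{-1}\partial_tu$, where $A$ is any positive smooth function on the sphere. In three dimensions, without symmetry assumptions, we prove that the critical exponent is the larger of a Fujita exponent and the Strauss exponent of dimension $3+\min A$. When the Strauss exponent is the larger one and the minima of $A$ are nondegenerate, the critical lifespan is doubly exponential: $\ln\ln T_\e\approx\e^{-p(p-1)}$. The usual exponential law is therefore destroyed by an arbitrarily small anisotropy. Degenerate minima give sharp intermediate laws. The upper bounds hold in every dimension $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small solutions of the initial value problem
\begin{equation}\label{eq:u}
\begin{cases}
Pu:=\partial_t^2u+A(\omega)r^{-1}\partial_tu-\Delta u+Br^{-2}u=|u|^p,\quad t>0,\\
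u(0,x)=\e f(x),\quad \partial_tu(0,x)=\e g(x),\quad x\in\R^n,
\end{cases}
\end{equation}
where $r=|x|$, $\omega=x/r$, $p>1$ and $0<\e\ll1$. Both lower order terms scale like the wave operator, and the damping may depend on the direction.

For $A=B=0$, blow-up and global existence are separated by the \emph{Strauss} exponent $p_S(n)$, the positive root of
\[
h_S(n,p):=(n-1)p^2-(n+1)p-2=0;
\]
see \cite{John,Sideris,YZ,GLS}. At $p=p_S(n)$ the lifespan satisfies
\begin{equation}\label{eq:classical}
T_\e\le\exp\big(C\e^{-p(p-1)}\big);
\end{equation}
see \cite{TW} and its references.

For constant $A>0$ and $B=0$, Ikeda and Sobajima \cite{IS} proved blow-up up to $p_S(n+A)$. Dai, Kubo and Sobajima \cite{DKS} included the potential. They found two blow-up ranges, one ending at $p_S(n+A)$ and one at a \emph{Fujita} exponent, and they obtained \eqref{eq:classical} at $p=p_S(n+A)$. They conjectured that these two mechanisms determine the critical exponent. Further blow-up results are in \cite{LLTW}.

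The existence results in the literature are more restrictive. Radial solutions were treated in \cite{GKW,KK} under a special relation between damping and potential, and in \cite{DFW} without damping. Sobajima \cite{Sob} treated large damping in exterior domains. Recently Adamson, Metcalfe and Wang \cite{AMW} reached the full range $p>p_S(3+A)$ without symmetry, for $n=3$, $B=0$ and the damping $A/(1+r)$ with $0<A\le1/7$.

In all these works the leading part of the damping is radial. Here we allow it to be an arbitrary positive smooth function of the direction. We show that the exponent is decided by the least damped direction. We also show that \eqref{eq:classical} is exceptional: for a generic $A$, critical solutions still blow up, but only after a doubly exponential time.

Throughout, we assume
\begin{equation}\label{eq:ass}
n\ge3,\quad A\in C^\infty(S^{n-1}),\quad A_0:=\min A>0,\quad B>-\frac{(n-2)^2}4,
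\end{equation}
and $f,g\in C_0^\infty(B(0,1))$. We put
\[
\rho:=\frac{2-n+\sqrt{(n-2)^2+4B}}2,\qquad p_F(d):=1+\frac2d .
\]

\begin{defi}\label{de:sol}
A solution of \eqref{eq:u} on $[0,T)$ is a function $u\in C([0,T);H^1)\cap C^1([0,T);L^2)$ with $|u|^p\in L^1_{\rm loc}([0,T);H^{-1})$ and $\supp u\subset\{r\le t+1\}$, which takes the given data and satisfies the equation in the sense of distributions. The lifespan $T_\e$ is the supremum of those $T$ for which a solution exists.
\end{defi}

For $n=3$ and $p\le3$ the solution is unique, by the energy and Sobolev inequalities. Our first theorem gives the upper bounds.

\begin{thm}\label{th:blow}
Let $f,g\ge0$, $f+g\not\equiv0$ and $p>\frac{n+\rho}{n+\rho-1}$. Suppose that for some $e\in S^{n-1}$ and $k\ge2$,
\begin{equation}\label{eq:flat}
A(\omega)-A_0\le C|\omega-e|^k .
\end{equation}
\textup{(}This always holds with $k=2$.\textup{)} Then the following hold for small $\e$.

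\noindent{\bf(i):} If $p<p_S(n+A_0)$, then $T_\e\le C\big(\e^{p(p-1)}|\ln\e|^{-2/k}\big)^{2/h_S(n+A_0,p)}$.

\noindent{\bf(ii):} If $p=p_S(n+A_0)$, then
\begin{equation}\label{eq:upper}
T_\e\le\begin{cases}
\exp\exp\big(C\e^{-p(p-1)}\big),&k=2,\\
\exp\big(C\e^{-\frac k{k-2}p(p-1)}\big),&k>2.
\end{cases}
\end{equation}

\noindent{\bf(iii):} If $p\le p_F(n-1+\rho)$, then $T_\e<\infty$.
\end{thm}

The second theorem is the existence part. It needs no sign condition on the data.

\begin{thm}\label{th:exist}
Let $n=3$ and let $\e$ be small.

\noindent{\bf(i):} If $\max\{p_S(3+A_0),p_F(2+\rho)\}<p<5/2$, then the solution is global, and on its support
\[
|u(t,x)|\le\frac{C\e}r\,(t+2-r)^{1-\frac2{p-1}}\Big(\frac{t+2-r}{t+2}\Big)^{A(\omega)/2}.
\]

\noindent{\bf(ii):} Let $p=p_S(3+A_0)>p_F(2+\rho)$ and $k\ge2$. Assume one of the following:
\begin{itemize}
\item[(a)] $A(\omega)-A_0\ge c\dist(\omega,Z)^k$ for a finite set $Z\ne\emptyset$;
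\item[(b)] $A_0<1$, and every zero of $A-A_0$ has order at most $k$.
\end{itemize}
Then \eqref{eq:upper} holds with the inequality reversed and $C$ replaced by some $c>0$.
\end{thm}

\begin{coro}\label{co:main}
Let $n=3$, $f,g\ge0$ and $f+g\not\equiv0$, and put
\[
p_c=\max\{p_S(3+\min A),\ p_F(2+\rho)\}.
\]
Small solutions blow up for $\frac{3+\rho}{2+\rho}<p\le p_c$ and are global for $p_c<p<5/2$. Suppose now that $p=p_c>p_F(2+\rho)$. If every global minimum of $A$ is nondegenerate, then
\[
\exp\exp\big(c\e^{-p(p-1)}\big)\le T_\e\le\exp\exp\big(C\e^{-p(p-1)}\big).
\]
If $A_0<1$ and the largest order of a zero of $A-A_0$ is $k<\infty$, then \eqref{eq:upper} is sharp up to the constant, whatever the shape of the zero set.
\end{coro}

\begin{remark}
The nondegeneracy condition is open and dense. It holds for $A=A_0+\delta(1-\omega_1)$ with any $\delta>0$, whereas \eqref{eq:classical} holds for $\delta=0$ by \cite{DKS}. The last assertion of the corollary covers every nonconstant real analytic $A$ with $A_0<1$.
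\end{remark}

\begin{remark}
The lifespan laws have a simple explanation. At time $T$ the strongest part of the wave occupies a cap of directions of radius $\theta=(\ln T)^{-1/k}$. Its normalized $L^p$ mass $M$ obeys, roughly, $dM/d\ln T\approx\theta^2M^p$. For $k=2$ the integral $\int\theta^2\,d\ln T$ diverges only like $\ln\ln T$.
\end{remark}

\begin{remark}
The restriction $p<5/2$ comes from our treatment of the singular point $x=0$. It does not affect the location of the threshold, since $p_c<1+\sqrt2<5/2$. We prove no existence result for $n\ge4$, and we do not claim that Theorem \ref{th:blow}(i) is sharp.
\end{remark}

Variables cannot be separated in \eqref{eq:u}, and no positive fundamental solution is available. Moreover, the proof of Theorem \ref{th:exist}(ii) cannot afford the loss of even a factor $\ln\ln t$. We use weighted supremum norms, as John \cite{John} did, together with a formula of Kirchhoff--Sobolev type (see \cite{KR} for this classical device). The error operator in this formula is scale invariant and is not small. The main point is that its square is, up to a small remainder, an average against a smooth function. Such averages can be estimated by duality.

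Section 2 constructs three kinds of exact or approximate solutions of the conjugate equation. The first is used in Section 3 to prove Theorem \ref{th:blow}. The other two are used in Section 4 to prove Theorem \ref{th:exist}.

We write $X\lesssim Y$ for $X\le CY$ with $C$ independent of $\e$, of $T$ and of the variables, and $X\approx Y$ if also $Y\lesssim X$. We set $p'=p/(p-1)$, $\langle t\rangle=1+|t|$ and
\[
a(x)=A(\omega)r^{-1},\qquad H=-\Delta+Br^{-2},\qquad P^*=\partial_t^2-a\partial_t+H .
\]

\section{Special solutions of the conjugate equation}

By Hardy's inequality, the quadratic form of $H$ is equivalent to $\|\nabla\cdot\|_{L^2}^2$. Hence, on a ball, $H+c(x)$ with $0\le c\lesssim r^{-2}$ has a uniquely solvable Dirichlet problem and obeys the comparison principle for $H^1$ functions. Differential inequalities need only be checked off the origin, which has zero capacity. Our barriers are the powers $r^\rho,r^\mu\in H^1_{\rm loc}$:
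\begin{equation}\label{eq:power}
Hr^\rho=0,\qquad Hr^\mu=c_\mu r^{\mu-2}\ \text{ with }c_\mu>0\quad\Big(-\frac{n-2}2<\mu<\rho\Big).
\end{equation}

\subsection{Exponential solutions}

Let $T\ge2$, $1/T\le\lambda\le1$ and $\xi\in S^{n-1}$. Define $\varphi\in H^1(B(0,4T))$ by
\[
L\varphi:=(H+\lambda a+\lambda^2)\varphi=0,\qquad \varphi=e^{\lambda x\cdot\xi}\quad\text{on }r=4T.
\]
Then $\varphi>0$ off the origin, and $P^*(e^{-\lambda t}\varphi)=0$. This is a directional version of the test function of Yordanov and Zhang \cite{YZ}.

\begin{lemma}\label{le:exp}
Uniformly in $T,\lambda,\xi$,
\begin{equation}\label{eq:phiup}
\varphi\le e^{\lambda x\cdot\xi}+C\quad(\lambda r\ge1),\qquad
\varphi\lesssim(\lambda r)^\rho\quad(\lambda r\le1).
\end{equation}
If $1/\lambda\le l\le3T$ and $|x-l\xi|\le\min\{l/4,\,6\sqrt{l/\lambda}\}$, then
\begin{equation}\label{eq:philow}
\varphi(x)\gtrsim(l/T)^{A(\xi)/2}e^{\lambda x\cdot\xi}.
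\end{equation}
\end{lemma}

\begin{proof}
The function $Le^{\lambda x\cdot\xi}=(\lambda a+Br^{-2})e^{\lambda x\cdot\xi}$ is nonnegative for $\lambda r\ge|B|/A_0$, and is at least $-Cr^{-2}$ elsewhere. Take $\mu<0$ as in \eqref{eq:power}. Then $e^{\lambda x\cdot\xi}+C(\lambda r)^\mu$ is a supersolution for large $C$, which gives the first bound. Comparison with $C(\lambda r)^\rho$ on the ball $\lambda r\le1$ gives the second.

For the lower bound put
\[
q=(\lambda a+|B|r^{-2})1_{\{r<4T\}},\qquad
W(x)=\int_0^\infty(e^{\tau\Delta}q)(x+2\lambda\tau\xi)\,d\tau\ge0 .
\]
Then $-(\Delta+2\lambda\xi\cdot\nabla)W=q$. Locally $\nabla W=O(1/r)$, so $W\in H^1_{\rm loc}$. Since
\[
Le^{\lambda x\cdot\xi-W}=(\lambda a+Br^{-2}-q-|\nabla W|^2)e^{\lambda x\cdot\xi-W}\le0
\]
in $B(0,4T)$, we have $\varphi\ge e^{\lambda x\cdot\xi-W}$.

To estimate $W(x)$, let $R=l+2\lambda\tau$, so that $\tau\le R/\lambda$ and $\lambda R\ge1$. For $|z|\ge R/2$,
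\[
q(z)\le\lambda A(\xi)R^{-1}+C\lambda R^{-2}|z-R\xi|+CR^{-2},
\]
and $q(z)=0$ there if $R\ge8T$. The mean of $|z-R\xi|$ with respect to the heat kernel centered at $x+2\lambda\tau\xi$ is $O(\sqrt{R/\lambda})$. The ball $|z|\le R/2$ is at distance at least $R/4$ from that center. On this ball the kernel is $O(\tau R^{-n-2})$, and the integral of $q$ is $O(\lambda R^{n-1})$. Altogether,
\[
(e^{\tau\Delta}q)(x+2\lambda\tau\xi)\le\lambda A(\xi)R^{-1}1_{\{R<8T\}}+C\lambda^{1/2}R^{-3/2}.
\]
As $d\tau=dR/(2\lambda)$, we get $W(x)\le\frac12A(\xi)\ln(8T/l)+C$.
\end{proof}

\subsection{Solutions with a smooth source}

In the rest of this section $n=3$. The linear problem for $P$ is dissipative. It is well posed in the energy space and has propagation speed one. We denote by $P^{-1}F$ the solution of $P\psi=F$ that vanishes for $t\ll0$. If $F_1,F_2$ vanish for $t\ll0$ and $\psi=P^{-1}(F_1+F_2)$, then on any time interval $(-\infty,T)$,
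\begin{equation}\label{eq:energy}
\|\nabla_{t,x}\psi\|_{L^\infty L^2}+\|r^{-1/2}\partial_t\psi\|_{L^2L^2}
\lesssim\|r\partial_tF_1\|_{L^1L^2}+\|r^{1/2}F_2\|_{L^2L^2}.
\end{equation}
To see this, multiply by $\partial_t\psi$, use $a\ge A_0/r$, integrate the $F_1$ term by parts in $t$, and apply Hardy's inequality. Applying \eqref{eq:energy} to the time primitive gives
\begin{equation}\label{eq:L2}
\|P^{-1}F\|_{L^\infty L^2}\lesssim\|rF\|_{L^1L^2}.
\end{equation}
We extend $P^{-1}$ by continuity using these bounds. After time reversal, the next lemma describes solutions of the inhomogeneous conjugate equation.

\begin{lemma}\label{le:Psi}
Let $-1/2<\mu<\rho$, and let $G$ range over a bounded subset of $C_0^\infty(\R\times(\R^3\setminus\{0\}))$. Then $\Psi=P^{-1}G$ is smooth for $x\neq0$, and
\begin{equation}\label{eq:Psi}
|\Psi(t,x)|\lesssim r^\mu(\langle t\rangle+r)^{-1-\mu},\qquad
\|r^{-1}\Psi\|_{L^2(\R^{1+3})}\lesssim1 .
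\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi=\partial_t\Phi$ with $\Phi=P^{-1}\int_{-\infty}^tG$. For a rotation field $\Omega$ we have $[\Omega,P]=(\Omega a)\partial_t$, and $|\Omega^\alpha a|\lesssim1/r$. We apply \eqref{eq:energy} to $\Omega^\alpha\partial_t^j\Phi$ by induction on $|\alpha|$, placing the commutators in $F_2$. The differentiations are justified by difference quotients. This gives
\[
\|\Omega^\alpha\partial_t^j\Psi\|_{L^\infty H^1}+\|r^{-1/2}\partial_t^j\Psi\|_{L^2L^2}\le C_{\alpha,j}.
\]
Smoothness follows from $H\Psi=G-\partial_t^2\Psi-a\partial_t\Psi$ by elliptic regularity. Multiply this equation by $\chi^2\Psi$, where $\chi(x)$ is a cutoff equal to one on $B(0,1)$. Hardy's inequality gives
\[
\|r^{-1}\chi\Psi(t)\|_{L^2}\lesssim\|G(t)\|_{L^2}+\sum_{j\le2}\|r^{-1/2}\partial_t^j\Psi(t)\|_{L^2},
\]
and the second estimate in \eqref{eq:Psi} follows.

Let $S=t\partial_t+r\partial_r$. By scale invariance, $S^j\Psi=P^{-1}(S+2)^jG$. The Sobolev inequality $r|\psi(x)|\lesssim\sum_{|\alpha|\le2}\|\Omega^\alpha\psi\|_{H^1}$ therefore yields
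\begin{equation}\label{eq:1r}
|\partial_t^j\Psi|+|S^j\Psi|\le C_jr^{-1}.
\end{equation}
This proves the first estimate in \eqref{eq:Psi} when $r\gtrsim\langle t\rangle$.

For large $t$, put $\psi_j(y)=t(S^j\Psi)(t,ty)$ and $Y=y\cdot\nabla_y$. Since $t\partial_t=S-Y$, the equation becomes
\[
(H+Y^2+Y-aY)\psi_j=-\psi_{j+2}+(2Y+1-a)\psi_{j+1}.
\]
The left side is uniformly elliptic for $|y|\le3/4$, and $|\psi_j|\le C_j/|y|$. Each application of the interior elliptic estimates on dyadic shells gains one derivative, for all $j$. Hence $|Y^i\psi_j|\le C_{i,j}/|y|$ for $|y|\le1/2$. Using \eqref{eq:1r} for bounded $t$, we conclude that for every $t$ the functions
\[
\Psi_j(y)=\langle t\rangle^{j+1}(\partial_t^j\Psi)(t,\langle t\rangle y)
\]
satisfy $|\Psi_j|\le C_j/|y|$ and $H\Psi_j=-\Psi_{j+2}-a\Psi_{j+1}$ on a fixed small ball.

Suppose that $|\Psi_j|\le C_j|y|^\nu$ on this ball for all $j$. Then $|H\Psi_j|\le C_j'|y|^{\nu-1}$. By \eqref{eq:power} and comparison, $|\Psi_j|\le C_j''|y|^\mu$ whenever $-1/2<\mu<\rho$ and $\mu\le\nu+1$. Starting from $\nu=-1$, finitely many steps complete the proof.
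\end{proof}

\subsection{A formula of Kirchhoff type}

For $x=r\omega$ and $y=r'\omega'$, define $\sigma$, $m$ and $\zeta\in[0,1]$ by
\[
m=\min\{r,r'\},\qquad \sigma=|x-y|=|r-r'|+2m\zeta .
\]
Then
\begin{equation}\label{eq:angle}
|\omega-\omega'|^2=\frac{\sigma^2-(r-r')^2}{rr'}\le4\zeta .
\end{equation}
When $x\ne y$ and the segment $[x,y]$ misses the origin, put
\[
D(x,y)=\int_{[x,y]}a,\qquad E(x,y)=\frac{e^{-D(x,y)/2}}{4\pi\sigma},\qquad K(x,y)=-H_yE(x,y).
\]
The kernel $K$ is smooth there and homogeneous of degree $-3$. Let
\[
\cE F(t,x)=\int E(x,y)F(t-\sigma,y)\,dy,\qquad
\cK u(t,x)=\int K(x,y)u(t-\sigma,y)\,dy .
\]

\begin{lemma}\label{le:kernel}
With $\delta=\min\{A_0/4,1\}$,
\begin{equation}\label{eq:kernel}
E\lesssim\frac1\sigma\Big(\frac mr\Big)^{A(\omega)/2},\qquad
|K|\lesssim\frac{(1-\zeta)^{\delta-1}}{\sigma\,r'^2}\Big(\frac mr\Big)^{A(\omega)/2}.
\end{equation}
\end{lemma}

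\begin{proof}
Let $z_0$ be the point of $[x,y]$ nearest to the origin, and let $d=|z_0|\le m$. Projecting the segment onto the direction of $\omega+\omega'$ and using \eqref{eq:angle}, we find
\begin{equation}\label{eq:d}
d\ge\tfrac12m|\omega+\omega'|\ge m\sqrt{1-\zeta}.
\end{equation}
For $z\in[z_0,x]$, the directions of $z$ and $x$ both lie within $2d/|z|$ of the direction of $x-z_0$. Hence
\[
\int_{[z_0,x]}a\ge\int_d^r\Big(A(\omega)-\frac{Cd}l\Big)\frac{dl}l\ge A(\omega)\ln\frac rd-C.
\]
Also $\int_{[z_0,y]}a\ge A_0\ln(r'/m)$. Therefore
\begin{equation}\label{eq:amp}
e^{-D/2}\lesssim(m/r)^{A(\omega)/2}(d/m)^{A_0/2}(m/r')^{A_0/2},
\end{equation}
which gives the bound for $E$.

In polar coordinates $y=x+\sigma\nu$ we have $\Delta_yE=(4\pi\sigma)^{-1}(\partial_\sigma^2+\sigma^{-2}\Delta_\nu)e^{-D/2}$ and $\partial_\sigma D=a(y)$. Thus
\[
|K|\lesssim E\big(r'^{-2}+\sigma^{-2}(J_1+J_1^2+J_2)\big),\qquad
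J_i=\int_0^\sigma\frac{l^i\,dl}{|x+l\nu|^{i+1}} .
\]
If $\sigma\le r'/2$, then $J_i\lesssim(\sigma/r')^{i+1}$. Otherwise $\sigma\approx\max\{r,r'\}=rr'/m$. For $z=x+l\nu$ we use $l\le r+|z|$ and $|z|\approx d+|z-z_0|$ to get $J_i\lesssim(r/d)^i(1+\ln(r'/m))$. In both cases
\[
|K|\lesssim E\,r'^{-2}(m/d)^2(1+\ln(r'/m))^2 .
\]
Now insert \eqref{eq:amp} and \eqref{eq:d}.
\end{proof}

Fix $x$, and let $\alpha$ be the azimuth of $y$ around $\omega$. Then $r\,dy/\sigma=2mr'\,dr'\,d\zeta\,d\alpha$. Write $[v]$ for the mean of $v(t-\sigma,y)$ over $\alpha$. Lemma \ref{le:kernel} gives
\begin{equation}\label{eq:Emaj}
r\,\cE|F|\lesssim\int_0^\infty\!\!\int_0^1\Big(\frac mr\Big)^{A(\omega)/2}m\,[r'|F|]\,d\zeta\,dr' .
\end{equation}
It also gives $r\int|K||u(t-\sigma,y)|\,dy\lesssim\cM(r|u|)$, where
\begin{equation}\label{eq:M}
\cM v(t,x):=\int_0^\infty\!\!\int_0^1\Big(\frac mr\Big)^{A(\omega)/2}\frac m{r'}(1-\zeta)^{\delta-1}[v]\,d\zeta\,\frac{dr'}{r'} .
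\end{equation}
Note that $\cM1\lesssim1$, even if $A(\omega)$ is replaced by $A_0$.

\begin{lemma}\label{le:kirch}
If $F\in C_0^\infty(\R\times(\R^3\setminus\{0\}))$ and $u=P^{-1}F$, then $u=\cE F+\cK u$ for $x\ne0$.
\end{lemma}

\begin{proof}
Fix $(t,x)$ and write $\tilde v(y)=v(t-\sigma,y)$. The functions $\tilde u$ and $\widetilde{\partial_tu}$ have bounded support, and are $O(r'^{-1/2})$ by Lemma \ref{le:Psi}. For $y\neq0,x$, the chain rule gives
\[
H\tilde u=\tilde F+(2\partial_\sigma+2\sigma^{-1}-a)\widetilde{\partial_tu}.
\]
The last term, multiplied by $4\pi\sigma^2E$, is the exact derivative $2\partial_\sigma(\sigma e^{-D/2}\widetilde{\partial_tu})$.

Multiply the identity by $E\chi_h$ and integrate. Here $\chi_h$ is a smooth cutoff at scale $h$ that removes the $h$-neighborhood of the half-line $\{-l\omega:l\ge0\}$. Green's formula produces $u(t,x)$ from the pole $y=x$, so
\[
u(t,x)=\int\chi_h(E\tilde F+K\tilde u)\,dy+\text{terms containing derivatives of }\chi_h .
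\]
In the latter terms $d\approx h$, and the proof of Lemma \ref{le:kernel} gives $E+h|\nabla_yE|=O(h^{A_0/2})$. The integral of $r'^{-1/2}$ over their support is $O(h^2)$. These terms are therefore $O(h^{A_0/2})$. Let $h\to0$, using $\cM1\lesssim1$ and the boundedness of $r'\tilde u$.
\end{proof}

\section{Proof of the blow-up result}

In this section $n\ge3$, the assumptions of Theorem \ref{th:blow} hold, and $u$ is a solution on $[0,T_*)$.

\subsection{Preliminaries}

We use the identity
\begin{equation}\label{eq:weak}
\e\int\big((g+af)\psi-f\partial_t\psi\big)\Big|_{t=0}dx+\iint|u|^p\psi\,dx\,dt=\iint u\,P^*\psi\,dx\,dt
\end{equation}
for nonnegative $\psi$ that are smooth in $t$ with values in $H^1_{\rm loc}$ and vanish near $t=T_*$. Fix a smooth function $0\le\eta\le1$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. The first lemma uses the stationary solution $r^\rho$, as in \cite{DKS}.

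\begin{lemma}\label{le:fujita}
Theorem \ref{th:blow}\textup{(iii)} holds. Moreover, for every $p>\frac{n+\rho}{n+\rho-1}$ there is $C$ such that
\begin{equation}\label{eq:crude}
\int_0^{2T}\!\!\int|u|\,r^{\rho-1}\,dx\,dt\lesssim T^C,\qquad1\le T<T_*/4 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi=r^\rho\eta(t/T)^{2p'}$ with $1\le T<T_*/2$. On $\supp u$ we have $|P^*\psi|\lesssim T^{-1}r^{\rho-1}\eta(t/T)^{2p'/p}1_{\{t\ge T\}}$. Since $p'<n+\rho$, H\"older's inequality gives
\[
\e+\iint|u|^p\psi\lesssim T^{\frac{n+\rho+1}{p'}-2}\Big(\iint_{t\ge T}|u|^p\psi\Big)^{1/p}.
\]
Thus $X(T)=\int_0^T\!\int|u|^pr^\rho$ grows at most polynomially, and H\"older's inequality gives \eqref{eq:crude}. If $p\le p_F(n-1+\rho)$, the power of $T$ above is nonpositive. Then $X(T)\lesssim1$ and $X(2T)-X(T)\gtrsim\e^p$, which bounds $T_*$.
\end{proof}

Let $T_0$ be a large constant, and put $N=n+A_0$ and $h_S=h_S(N,p)$. For $T\ge T_0$ define $\theta_T=(\ln T)^{-1/k}$ and
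\begin{gather*}
\cC_T=\{T\le t\le2T,\ -1\le t-r\le T\theta_T^2,\ |\omega-e|\le2\theta_T\},\\
M(T)=T^{\frac{N-1}2p-n}\,\theta_T^{1-n}\iint_{\cC_T}|u|^p\,dx\,dt .
\end{gather*}
We bound $M$ from above and then from below.

\begin{lemma}\label{le:Mup}
For $T_0\le T<T_*/4$ we have $M(T)^{p-1}\lesssim T^{h_S/2}\theta_T^{-2}$.
\end{lemma}

\begin{proof}
Let $e$ be the first coordinate vector, $x=(x_1,x')$ and $\theta=\theta_T$. Take
\[
\psi=\chi\Big(\frac tT,\frac{t-x_1}{T\theta^2},\frac{x'}{T\theta}\Big)^{2p'},
\]
where $0\le\chi\in C_0^\infty((\frac12,3)\times\R^n)$ is fixed so that $\psi=1$ on $\cC_T$. The support of $\psi$ lies in $\{r\approx T\}$ and has volume $O((T\theta)^{n+1})$. The derivative $\partial_t+\partial_1$ costs $T^{-1}$, the derivatives $\partial_t$ and $\partial_1$ cost $(T\theta^2)^{-1}$, and $\nabla_{x'}$ costs $(T\theta)^{-1}$. Hence $|P^*\psi|\lesssim(T\theta)^{-2}\psi^{1/p}$. By \eqref{eq:weak} and H\"older's inequality, $\iint|u|^p\psi\lesssim(T\theta)^{n+1-2p'}$, which is the claim.
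\end{proof}

\begin{lemma}\label{le:Mlow}
Fix $L>0$. For $T_0\le T<T_*/4$ we have $\e^p\lesssim M(T)+T^{-L}$. If $p=p_S(N)$, then also
\[
\int_{T_0\le S\le T/\ln^3T}M(S)^p\,\theta_S^2\,\frac{dS}S\lesssim M(T)+T^{-L}.
\]
\end{lemma}

\begin{proof}
Let $\theta=\theta_T$, $|\xi-e|\le\theta$ and $(\ln T)^2/(T\theta^2)\le\lambda\le1$. By \eqref{eq:flat},
\begin{equation}\label{eq:cap}
0\le(A(\xi)-A_0)\ln T\lesssim1 .
\end{equation}
Use \eqref{eq:weak} with $\psi=\eta(t/T)e^{-\lambda t}\varphi$, where $\varphi$ is as in Lemma \ref{le:exp}. We obtain
\begin{align*}
J&:=\e\int(g+(a+\lambda)f)\varphi\,dx+\int_0^T\!\!\int|u|^pe^{-\lambda t}\varphi\,dx\,dt\\
&\lesssim\frac1T\int_T^{2T}\!\!\int|u|\Big(\lambda+\frac1r\Big)e^{-\lambda t}\varphi\,dx\,dt .
\end{align*}
We have $t-x\cdot\xi=t-r+\frac12r|\omega-\xi|^2$. On $\supp u\setminus\cC_T$, with $T\le t\le2T$, this is at least $T\theta^2/4-1$. Hence $e^{\lambda(x\cdot\xi-t)}\lesssim e^{-(\ln T)^2/4}$ there. The factor $e^{-\lambda t}$ obeys the same bound for all $t\ge T$. By \eqref{eq:phiup} and \eqref{eq:crude},
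\[
J\lesssim\frac\lambda T\iint_{\cC_T}|u|\,e^{\lambda(x\cdot\xi-t)}\,dx\,dt+O(T^{-\infty}),
\]
where the error is smaller than every power of $T$.

Average over $\xi$ in the cap $|\xi-e|\le\theta$, using $\int_{S^{n-1}}e^{\lambda x\cdot\xi}d\xi\lesssim(\lambda r)^{-\frac{n-1}2}e^{\lambda r}$. This gives
\begin{equation}\label{eq:laplace}
T^{A_0/2}\inf_\xi J\lesssim\lambda^{\frac{3-n}2}\,\widehat U(\lambda)+O(T^{-\infty}),\qquad
\widehat U(\lambda)=\int_0^\infty e^{-\lambda s}U(s)\,ds,
\end{equation}
where
\[
U(s)=T^{\frac{A_0-n-1}2}\theta^{1-n}\iint\big(1_{\cC_T}|u|\,r^{n-1}\big)\Big|_{r=t+1-s}\,d\omega\,dt .
\]
H\"older's inequality shows that $\|U\|_{L^p}^p\lesssim M(T)$.

First take $\lambda=1$. By \eqref{eq:philow} at $x=2\xi$, \eqref{eq:cap} and Harnack's inequality, $\varphi\gtrsim T^{-A_0/2}$ on each fixed compact subset of $B(0,3)\setminus\{0\}$. Hence $T^{A_0/2}J\gtrsim\e$, and \eqref{eq:laplace} gives the first claim.

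Next take $\lambda=(S\theta_S^2)^{-1}$ with $T_0\le S\le T/\ln^3T$. This $\lambda$ is in the permitted range, and $2S\le T$. On $\cC_S$ we have $|\omega-\xi|\le3\theta_S$. Thus $\lambda(t-x\cdot\xi)\lesssim1$ there, and \eqref{eq:philow} applies with $l=r$. With \eqref{eq:cap} we obtain
\[
T^{A_0/2}J\gtrsim S^{A_0/2}\iint_{\cC_S}|u|^p=S^{\frac{A_0}2+n-\frac{N-1}2p}\,\theta_S^{n-1}M(S).
\]
If $h_S=0$, then $\frac{N+3}2-\frac{N-1}2p=\frac1{p'}$, and \eqref{eq:laplace} becomes
\[
\theta_S^{2/p}M(S)\lesssim\lambda^{1/p'}\widehat U(\lambda)+O(T^{-\infty}).
\]
Raise this to the power $p$ and integrate with respect to $dS/S\approx|d\lambda|/\lambda$. The second claim follows because, by Minkowski's inequality,
\[
\int_0^\infty\big(\lambda^{1/p'}\widehat U(\lambda)\big)^p\frac{d\lambda}\lambda
=\int_0^\infty\Big(\int_0^\infty e^{-s}U(ls)\,ds\Big)^pdl\le\Gamma(1/p')^p\|U\|_{L^p}^p .\qedhere
\]
\end{proof}

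\subsection{Upper bounds of the lifespan}

Lemmas \ref{le:Mup} and \ref{le:Mlow}, with $L$ large, give
\[
\e^{p(p-1)}\lesssim T^{h_S/2}(\ln T)^{2/k},\qquad T_0\le T<T_*/4 .
\]
For $h_S<0$ this proves Theorem \ref{th:blow}(i).

Let $h_S=0$. Put $y(\tau)=M(\exp\tau)$ and $\Theta(\tau)=\int_1^\tau l^{-2/k}dl$. Define $\bar\tau$ by $\Theta(\bar\tau)=C_1\e^{-p(p-1)}$, where $C_1$ is large. To prove \eqref{eq:upper}, it suffices to rule out $T_*>4\exp\bar\tau$. Under that assumption, for small $\e$ and $\sqrt{\bar\tau}\le\tau\le\bar\tau$, the two lemmas give
\[
c\e^p+c\int_{\sqrt{\bar\tau}\le l\le\tau-3\ln\bar\tau}y(l)^p\,d\Theta(l)\le y(\tau)\le C\bar\tau^{\frac2{k(p-1)}} .
\]
Set $y_j=2^jc\e^p$ and $\tau_0=\sqrt{\bar\tau}$, and define $\tau_{j+1}$ by
\[
\Theta(\tau_{j+1}-3\ln\bar\tau)=\Theta(\tau_j)+2c^{-1}y_j^{1-p}.
\]
By induction, $y\ge y_j$ on $[\tau_j,\bar\tau]$. Since $\Theta(\sqrt{\bar\tau})\le\frac12\Theta(\bar\tau)$, and $\Theta'\le\bar\tau^{-1/k}$ beyond $\tau_0$, we have
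\[
\Theta(\tau_j)\le\tfrac12\Theta(\bar\tau)+C_2\e^{-p(p-1)}+3j\,\bar\tau^{-1/k}\ln\bar\tau,
\]
with $C_2$ independent of $C_1$. As $|\ln\e|\lesssim\ln\bar\tau$, there is $j=O(\ln\bar\tau)$ for which $y_j$ exceeds the upper bound for $y$. If $C_1\ge4C_2$ and $\e$ is small, then $\tau_j<\bar\tau$ for this $j$. This contradiction completes the proof of Theorem \ref{th:blow}.

\section{Proof of the existence result}

Let $n=3$. We translate time so that the data are given at $t=2$, and write
\[
s=t-r,\qquad Q=\{s>1\},\qquad\ell(s)=1+\ln s .
\]
Solutions then vanish outside $Q$. For $\gamma\ge0$ and
\begin{equation}\label{eq:beta}
1<\beta<2+\min\{\rho,A_0/2\},
\end{equation}
our weight for $ru$ is
\[
w_\gamma(t,x)=s^{1-\beta}\,\ell(s)^{-\gamma}\,(s/t)^{A(\omega)/2}\quad\text{in }Q,\qquad w_\gamma=0\quad\text{elsewhere}.
\]

\subsection{A weighted estimate for the linear equation}

Fix $(t,x)\in Q$. In \eqref{eq:Emaj} and \eqref{eq:M} the integration point $(t',y)$, with $t'=t-\sigma$, satisfies
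\[
s':=t'-r'=s-2m\zeta-2(r'-r)_+\le s .
\]
Only points with $s'>1$ matter. We divide them into two regions.

\emph{Region I: $m\ge s$.} Here $\zeta\le s/(2m)\le1/2$ and $r'\le r+s/2$. Hence $m\approx r'\approx t'$ and $r\approx t$. By \eqref{eq:angle}, $|\omega-\omega'|\ln(t'/s)\lesssim1$, so
\begin{equation}\label{eq:freeze}
(s/t')^{A(\omega')}\approx(s/t')^{A(\omega)}.
\end{equation}

\emph{Region II: $m<s$.} Here $r'\le2s$. Also $t'\approx s$, because $t'\ge r'$ and $t'\ge s-r'$. With $R=\min\{r,s\}$ we have $m\le R$ and $R/r\approx s/t$.

\begin{lemma}\label{le:Mw}
We have $\cM w_\gamma\lesssim w_\gamma$. There is $c>0$ such that, for $\Lambda\ge3$, the part of $\cM w_\gamma$ where $r'\ge\Lambda s$ or $s'\le s/\Lambda$ is $O(\Lambda^{-c}w_\gamma)$.
\end{lemma}

\begin{proof}
Fix $\kappa\in(0,1)$ with $\kappa>\beta-1-A_0/2$. Since $\ell(s)\le\ell(s')\ell(s/s')$,
\[
w_\gamma(t',y)\lesssim s^{1-\beta}\ell(s)^{-\gamma}(s/s')^\kappa(s/t')^{A(\omega')/2}.
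\]
In Region I we use \eqref{eq:freeze} and $|ds'|=2m\,d\zeta$. The contribution is at most
\[
Cw_\gamma(t,x)\int_s^\infty\!\!\int_0^s(s/s')^\kappa\,\frac{ds'\,dr'}{r'^2},
\]
which has both stated properties. The contribution of Region II is at most
\[
Cw_\gamma(t,x)\iint\min\Big\{\Big(\frac{r'}R\Big)^{A_0/2},\frac R{r'}\Big\}(1-\zeta)^{\delta-1}(s/s')^\kappa\,d\zeta\,\frac{dr'}{r'} .
\]
The integral over $s'\ge s/2$ is bounded. Where $s'\le s/2$ we have $r'\ge s/4$ and $-\partial s'/\partial r'\ge1/2$. Integrating first in $r'$, we bound that part by $Cs^{-1}\int_0^{s/2}(s/s')^\kappa ds'$. Restricting to $s'\le s/\Lambda$ gains the factor $\Lambda^{\kappa-1}$.
\end{proof}

The next proposition is the main linear estimate. It reduces pointwise bounds for $P^{-1}$ to bounds for the explicit positive operator $\cE$. Put $Q_\tau=Q\cap\{\tau/2\le t\le\tau\}$.

\begin{prop}\label{pr:linear}
Assume \eqref{eq:beta}. Let $T<\infty$, and let $F\in C_0^\infty(Q\setminus\{r=0\})$ satisfy
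\begin{gather}
r\,\cE|F|\le w_\gamma\qquad(t\le T),\label{eq:Ha}\\
\|F\|_{L^1(Q_\tau)}+\tau\|rF\|_{L^2(Q_\tau\cap\{r\le t/2\})}\le\tau^{2-\beta}\ell(\tau)^{-\gamma}\qquad(1\le\tau\le T).\label{eq:Hb}
\end{gather}
Then $u=P^{-1}F$ satisfies $r|u|\le Cw_\gamma$ for $t\le T$, with $C$ independent of $F$ and $T$.
\end{prop}

\begin{proof}
Write $w=w_\gamma$. The supremum $X$ of $r|u|/w$ over $Q\cap\{t\le T\}$ is finite by Lemma \ref{le:Psi}. Let $(t,x)$ be a point of this set with $x\ne0$.

\emph{Step 1: smooth averages.} We claim that, for $G$ in a bounded subset of $C_0^\infty((0,\infty)\times(\R^3\setminus\{0\}))$,
\begin{equation}\label{eq:avg}
\Big|r\iint G(l,z)\,u(t-rl,rz)\,dz\,dl\Big|\lesssim t^{1-\beta}\ell(t)^{-\gamma}.
\end{equation}
Let $\Psi=P^{-1}G$ and $\widetilde\Psi(t',y)=r^{-1}\Psi((t-t')/r,y/r)$. By duality, the left side equals $|\iint_{t'\le t}\widetilde\Psi F\,dy\,dt'|$. Lemma \ref{le:Psi} gives
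\[
|\widetilde\Psi|\lesssim|y|^\mu(r+t-t'+|y|)^{-1-\mu},\qquad\||y|^{-1}\widetilde\Psi\|_{L^2}\lesssim1,
\]
where we choose $\max\{-1/2,\beta-2\}<\mu<\rho$.

On $Q_t$ we use $|\widetilde\Psi|\lesssim1/t$ for $|y|\ge t'/2$, and the $L^2$ bound for $|y|\le t'/2$. By \eqref{eq:Hb}, both parts are bounded as in \eqref{eq:avg}. On $Q_\tau$ with $\tau=2^{-j}t$ and $j\ge1$, we have $|\widetilde\Psi|\lesssim t^{-1-\mu}|y|^\mu$ and $\||y|^{\mu-1}\|_{L^2(Q_\tau)}\lesssim\tau^{\mu+1}$. The same splitting bounds the contribution by $Ct^{-1-\mu}\tau^{\mu+2-\beta}\ell(\tau)^{-\gamma}$. Summation in $j$ proves \eqref{eq:avg}.

\emph{Step 2: points away from the light cone.} We claim that for all $\Lambda_0\ge1$ and $\nu>0$,
\begin{equation}\label{eq:inner}
r|u|\le(\nu X+C_{\nu,\Lambda_0})\,w\qquad\text{if }r\le\Lambda_0s .
\end{equation}
By Lemma \ref{le:kirch}, $u=\cE F+\cK\cE F+\cK^2u$. The first two terms are $O(w/r)$, by \eqref{eq:Ha} and Lemma \ref{le:Mw}. The third is
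\[
\cK^2u(t,x)=\iint K(x,y)K(y,z)\,u(t'',z)\,dy\,dz,\qquad t''=t-|x-y|-|y-z| .
\]
Consider the measure $d\pi_x=r|z|^{-1}|K(x,y)K(y,z)|\,dy\,dz$. By \eqref{eq:kernel}, with $A_0$ in the exponent, it is dominated by a finite measure that is invariant under simultaneous rotations and dilations of $(x,y,z)$. The open set
\[
O=\{(x,y,z):0\notin[x,y]\cup[y,z],\ y\notin[x,z]\}
\]
has full measure for each $x\ne0$. So for any $\nu'>0$ there is a smooth function $0\le\chi\le1$, with the same invariance, such that $\int(1-\chi)\,d\pi_x\le\nu'$ and $\supp\chi\cap\{|x|=1\}$ is a compact subset of $O$.

Let $s''=t''-|z|$. If $s''\le s/\Lambda^2$, then $s'\le s/\Lambda$ or $s''\le s'/\Lambda$. Lemma \ref{le:Mw}, used twice, bounds the integral of $w(t'',z)\,d\pi_x$ over this set by $C\Lambda^{-c}w(t,x)$. Elsewhere $w(t'',z)\le C_{\Lambda,\Lambda_0}w(t,x)$, because $t\le(1+\Lambda_0)s$. Thus the part of $r\cK^2u$ with the factor $1-\chi$ is at most
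\[
(C\Lambda^{-c}+C_{\Lambda,\Lambda_0}\nu')\,Xw(t,x).
\]
We choose $\Lambda$ and then $\nu'$ to make this at most $\nu Xw(t,x)$. This fixes $\chi$, independently of $(t,x)$.

By homogeneity, the remaining part of $r\cK^2u$ is
\[
r\iint\chi(\omega,y,z)K(\omega,y)K(y,z)\,u\big(t-r(|\omega-y|+|y-z|),rz\big)\,dy\,dz .
\]
The map $(y,z)\mapsto(|\omega-y|+|y-z|,z)$ is a smooth submersion when $y\notin[\omega,z]$. It therefore pushes the smooth compactly supported density $\chi KK$ forward to a function $G_\omega\in C_0^\infty((0,\infty)\times(\R^3\setminus\{0\}))$. These functions form a bounded set as $\omega$ ranges over $S^2$. Step 1 now gives \eqref{eq:inner}.

\emph{Step 3: all points.} Use $u=\cE F+\cK u$. Outside the exceptional set of Lemma \ref{le:Mw} we have $r'\le\Lambda^2s'$, so \eqref{eq:inner} applies at $(t',y)$ with $\Lambda_0=\Lambda^2$. Hence
\[
X\le1+C\Lambda^{-c}X+C(\nu X+C_{\nu,\Lambda^2}).
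\]
Taking $\Lambda$ large and $\nu$ small bounds $X$.
\end{proof}

\subsection{Estimate of the nonlinear term}

Now let $p$ be as in Theorem \ref{th:exist}, and put
\[
\beta=\frac2{p-1},\qquad A_*=2\Big(\beta-1-\frac1p\Big),\qquad b(\omega)=A(\omega)-A_* .
\]
The condition $p\ge p_S(3+A_0)$ is equivalent to $A_*\le A_0$, with equality exactly at $p=p_S(3+A_0)$. The condition $p>p_F(2+\rho)$ is equivalent to $\beta<2+\rho$. Thus \eqref{eq:beta} holds and $b\ge0$. We fix
\[
\gamma\in(1/p,1)\ \text{ in case (i)},\qquad \gamma=\frac2{pk}\ \text{ in case (ii)}.
\]
The shape of the minima of $A$ enters only through the following lemma.

\begin{lemma}\label{le:riesz}
For $z\ge1$ and $\omega\in S^2$,
\[
\int_{S^2}|\omega-\omega'|^{-2+\frac2p}\,z^{-pb(\omega')/2}\,d\omega'\lesssim\ell(z)^{-\gamma}.
\]
\end{lemma}

\begin{proof}
In case (i), $\min b>0$ and the claim is clear. In case (ii), we use $e^{-\tau b}=\int_0^\infty1_{\{\tau b\le l\}}e^{-l}\,dl$. It then suffices to show, for small $h>0$, that
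\[
\int_{\{b\le h^k\}}|\omega-\omega'|^{-2+\frac2p}\,d\omega'\lesssim h^{2/p}.
\]
Under (a), the set $\{b\le h^k\}$ lies in a fixed number of discs of radius $Ch$, and the bound follows.

Under (b) we have $p>2$. Cover the zeros of $b$ by finitely many coordinate rectangles, on each of which $|\partial_{y_1}^jb|\ge c$ for some $1\le j\le k$. We use the sublevel set inequality: if $|\phi^{(j)}|\ge c$ on an interval, then $|\{|\phi|\le l\}|\le C_j(l/c)^{1/j}$ (see \cite{CCW}). It shows that $\{b\le h^k\}$ meets each line $y_2=\text{const}$ in a set of length $O(h)$. By rearrangement in $y_1$, the integral is at most
\[
C\int_{|y_1|\le Ch}\int_\R|y|^{-2+\frac2p}\,dy_2\,dy_1\lesssim h^{2/p},
\]
since $2/p<1$.
\end{proof}

For $\gamma'\ge\gamma$, define
\[
F_{\gamma'}=(w_{\gamma'}/r)^p,\qquad I_{\gamma'}(T)=1+\int_1^T\ell(s)^{-p\gamma'}\frac{ds}s .
\]

\begin{lemma}\label{le:source}
The function $F_{\gamma'}$ satisfies \eqref{eq:Ha} and \eqref{eq:Hb}, with their right sides multiplied by $CI_{\gamma'}(T)$.
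\end{lemma}

\begin{proof}
The definitions of $\beta$ and $A_*$ give
\begin{equation}\label{eq:F}
rF_{\gamma'}=(t/r)^{p-1}\,t^{-\beta}\,s^{-1}\ell(s)^{-p\gamma'}\,(s/t)^{pb(\omega)/2}.
\end{equation}
Splitting at $s'=\sqrt s$ and using $\gamma<1$, we also have
\begin{equation}\label{eq:conv}
\int_1^s\ell(s')^{-p\gamma'}\ell(s/s')^{-\gamma}\,\frac{ds'}{s'}\lesssim I_{\gamma'}(T)\,\ell(s)^{-\gamma},\qquad1\le s\le T .
\end{equation}

For \eqref{eq:Hb}, integrate \eqref{eq:F} in the variables $(r,s,\omega)$. Since $p<5/2$, Lemma \ref{le:riesz} gives
\[
\|F_{\gamma'}\|_{L^1(Q_\tau)}\lesssim\tau^{2-\beta}\int_1^\tau\ell(s)^{-p\gamma'}\ell(\tau/s)^{-\gamma}\frac{ds}s,
\]
while $\|rF_{\gamma'}\|_{L^2(Q_\tau\cap\{r\le t/2\})}\lesssim\tau^{1-\beta}\ell(\tau)^{-p\gamma'}$. Both bounds suffice, by \eqref{eq:conv}.

For \eqref{eq:Ha}, first consider the part $s'\ge s/2$ of \eqref{eq:Emaj}. In Region I we use $pb\ge b$, \eqref{eq:freeze} and $\int m\,d\zeta\le s$. The contribution is at most
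\[
C\ell(s)^{-p\gamma'}(s/t)^{A(\omega)/2}\int_s^\infty(r'/s)^{A_*/2}\,r'^{-\beta}\,dr'\lesssim w_\gamma(t,x),
\]
because $\beta-A_*/2=1+1/p$. Region II contributes at most
\[
C\ell(s)^{-p\gamma'}(s/t)^{A(\omega)/2}\int_0^{2s}r'(s/r')^{p-1}s^{-\beta-1}\,dr'\lesssim w_\gamma(t,x).
\]

For $s'\le s/2$ we use $(s',\omega')$ as coordinates for $y$. Let $h=s-s'\approx s$. Solving $\sigma+r'=r+h$ gives
\[
r'=\frac{h(h+2r)}{2h+r|\omega-\omega'|^2},\qquad
\Big|\frac{\partial s'}{\partial r'}\Big|=\frac{2h+r|\omega-\omega'|^2}{2\sigma}.
\]
Consequently, with $z=r'/s$,
\[
\tfrac14\le z\lesssim|\omega-\omega'|^{-2},\qquad t'\approx r',\qquad\frac mr\lesssim\frac{r'}t,\qquad
\frac{r\,dy}\sigma\lesssim\frac{r'^3}s\,ds'\,d\omega' .
\]
By \eqref{eq:kernel} and \eqref{eq:F}, this part of $r\,\cE F_{\gamma'}$ is at most
\[
Cs^{1-\beta}\Big(\frac st\Big)^{\frac{A(\omega)}2}\int_1^s\!\!\int_{S^2}
z^{2-\beta+\frac{A(\omega)-pb(\omega')}2}\Big(\frac{s'}s\Big)^{\frac{pb(\omega')}2}
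\ell(s')^{-p\gamma'}1_{\{s'\le s/2\}}\,d\omega'\,\frac{ds'}{s'} .
\]
The exponent of $z$ equals $1-\frac1p+\frac12(b(\omega)-pb(\omega'))$, which is at most $1-\frac1p+C|\omega-\omega'|$. So the power of $z$ is $O(|\omega-\omega'|^{-2+2/p})$. Lemma \ref{le:riesz} and \eqref{eq:conv} finish the proof.
\end{proof}

\subsection{Global existence and lower bounds of the lifespan}

Let $\bar F$ denote either $F_{\gamma'}$ or $r^{-2}1_{Q\cap\{t<5\}}$. The second function satisfies \eqref{eq:Ha} and \eqref{eq:Hb} up to a constant, for any value of the logarithmic exponent. Indeed, \eqref{eq:Hb} is immediate, and \eqref{eq:Emaj} gives $r\,\cE\bar F\lesssim t^{-A(\omega)/2}1_{\{1<s<9\}}$.

If $F$ is measurable and $|F|\le\bar F$, there are $F^{(j)}\in C_0^\infty(Q\setminus\{r=0\})$ with $|F^{(j)}|\le2\bar F$ and $r(F^{(j)}-F)\to0$ in $L^2(\{t\le T\})$. By \eqref{eq:L2}, the bounds of Proposition \ref{pr:linear} pass to $P^{-1}F$.

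Let $u_0$ be the linear solution with data $(\e f,\e g)$ at $t=2$, extended by zero for $t<2$. For $t\ge2$ we have
\[
u_0=\e\eta(t-2)\big(f+(t-2)g\big)+P^{-1}F,\qquad|F|\lesssim\e r^{-2}1_{Q\cap\{t<5\}}.
\]
Hence $r|u_0|\lesssim\e w_1$. Define $u_{j+1}=u_0+P^{-1}|u_j|^p$, and suppose that
\begin{equation}\label{eq:ind}
r|u_j-u_0|\le C_1\e^pw_\gamma\qquad(t\le T).
\end{equation}
Then $|u_j|^p\lesssim\e^pF_1+C_1^p\e^{p^2}F_\gamma$ for $t\le T$. Since $I_1(\infty)<\infty$, Proposition \ref{pr:linear} and Lemma \ref{le:source} give
\[
r|u_{j+1}-u_0|\le C\big(\e^p+C_1^p\e^{p^2}I_\gamma(T)\big)w_\gamma .
\]
With $C_1=2C$, the bound \eqref{eq:ind} therefore holds for all $j$, provided that
\begin{equation}\label{eq:small}
\e^{p(p-1)}I_\gamma(T)\le c
\end{equation}
for a small constant $c>0$.

In particular $|u_j|\lesssim1/r$. As $p<5/2$, it follows that for $t\le T$,
\[
r^{1/2}|u_j|^p\le C_Tr^{-1}|u_j|,\qquad
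r^{1/2}\big||u_j|^p-|u_{j-1}|^p\big|\le C_Tr^{-1}|u_j-u_{j-1}| .
\]
By \eqref{eq:energy} and Hardy's inequality, all $u_j$ have finite energy, and
\[
\|\nabla_{t,x}(u_{j+1}-u_j)(t)\|_{L^2}^2\le C_T\int_2^t\|\nabla_{t,x}(u_j-u_{j-1})(t')\|_{L^2}^2\,dt' .
\]
So $u_j$ converges in $C([2,T];H^1)\cap C^1([2,T];L^2)$. The limit is a solution in the sense of Definition \ref{de:sol}, and it satisfies $r|u|\lesssim\e w_\gamma$.

In case (i), $p\gamma>1$, so \eqref{eq:small} holds for every $T$ when $\e$ is small. The iterates do not depend on $T$. Hence the solution is global and has the stated decay.

In case (ii), $p\gamma=2/k$. For large $T$ we have $I_\gamma(T)\approx\ln\ln T$ if $k=2$, and $I_\gamma(T)\approx(\ln T)^{1-2/k}$ if $k>2$. Thus \eqref{eq:small} gives the stated lower bounds, and Theorem \ref{th:exist} is proved.

Corollary \ref{co:main} follows by combining the two theorems. Nondegenerate minima satisfy both \eqref{eq:flat} and (a) with $k=2$. For the last assertion, use (b) and take for $e$ a zero of largest order.

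\end{document}
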